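\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Cone}{\mathcal C}
\newcommand{\cc}{\mathbf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Counting solutions of the Horn problem]{Counting solutions of the Horn problem\\ in real groups and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
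Let $G$ be a real semisimple Lie group. We find the asymptotic Haar measure of the set of pairs $(g_1,g_2)$ for which $g_1$, $g_2$ and $g_1g_2$ have approximately prescribed singular values. For every $G$ it is an explicit exponential times the Duistermaat--Heckman volume function of the \emph{complex} Horn problem with the same Weyl group. We also prove matching upper and lower bounds on the whole Horn cone, boundary included. For $\SL(n,\R)$ we show that the hive of a random solution is asymptotically uniform in the Knutson--Tao polytope. The asymptotic results carry over to lattices. In particular, the solutions of the multiplicative Horn problem in $\SL(n,\Z)$ are counted by Littlewood--Richardson coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Horn problem and its volume function}\label{horn}
Let $G$ be a connected real semisimple Lie group with finite center and no compact factors. Fix a maximal compact subgroup $K$, a Cartan subspace $\fa$ of dimension $r$, and a closed Weyl chamber $\fa_+$. We write $\Sigma^+$ for the positive restricted roots, $m_\alpha$ for their multiplicities, and $W$ for the Weyl group, and we set $\rho=\frac12\sum m_\alpha\alpha$. Let $\Sigma_0^+\subset\Sigma^+$ be the set of indivisible roots, and put
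\[
N=|\Sigma_0^+|,\qquad d=N-r .
\]
The coroots $\alpha^\vee\in\fa$, $\alpha\in\Sigma_0^+$, are the positive roots of a compact simply connected group $K_0$. They generate a lattice $Q$. We normalize Lebesgue measure on $\fa$ so that $Q$ has covolume $1$.

The \emph{Horn cone} $\Cone\subset\fa_+^3$ consists of the triples $x=(a,b,c)$ such that the coadjoint orbit of $K_0$ through $c$ lies in the sum of the orbits through $a$ and $b$. It is a convex polyhedral cone with nonempty interior.

Berenstein and Zelevinsky \cite{BZ} attach to $x$ a polytope $P(x)\subset\R^N$, which is nonempty exactly when $x\in\Cone$. These polytopes are the fibers of a convex polyhedral cone in $\fa^3\times\R^N$, and they lie in parallel affine subspaces of dimension $d$. If $a,b,c$ are dominant weights of $K_0$ and $a+b-c\in Q$, we call $x$ \emph{integral}. In that case the number of integer points of $P(x)$ is the multiplicity $\mult(x)$ of $V_c$ in $V_a\otimes V_b$.

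The \emph{volume function} is
\[
J(x)=\vol_d P(x),
\]
where the volume is normalized by the integer lattice. Up to explicit Vandermonde factors, $J$ is the density of the Duistermaat--Heckman measure of the Horn problem for $K_0$ (see \cite{Heck,CMZ}). It does not involve the multiplicities $m_\alpha$.

\subsection{The multiplicative problem}
The Cartan projection $\kappa:G\to\fa_+$ is defined by $g\in Ke^{\kappa(g)}K$. For $\SL(n,\R)$ it lists the logarithms of the singular values. On the symmetric space $X=G/K$, with base point $o$, it defines the vector distance $\kappa(go,g'o)=\kappa(g^{-1}g')$. This distance is $1$-Lipschitz in each argument.

The \emph{Horn map} is
\[
\sigma:G\times G\to\fa_+^3,\qquad \sigma(g_1,g_2)=\big(\kappa(g_1),\kappa(g_2),\kappa(g_1g_2)\big).
\]
It gives the sides of the triangle $(o,g_1o,g_1g_2o)$. Its image is $\Cone$. This is Thompson's conjecture, which was proved for complex groups by Klyachko \cite{Kly}, for many real groups in \cite{AMW,EL}, and in general by Kapovich, Leeb and Millson \cite{KLM}.

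We ask \emph{how many} triangles have given sides. Normalize Haar measure by
\begin{equation}\label{haar}
dg=\delta(H)\,dk\,dH\,dk',\qquad \delta(H)=\prod_{\alpha\in\Sigma^+}(2\sinh\alpha(H))^{m_\alpha},
\end{equation}
where $g=ke^Hk'$, $H\in\fa_+$, and $K$ has mass $1$. Our object of study is the measure
\[
\mu=\sigma_*(dg_1\,dg_2).
\]

For complex groups, $\mu$ equals $J$ times an elementary function \cite{Kly}. The symplectic version of this fact is the linearization of Poisson--Lie actions \cite{AMW}, which makes the Duistermaat--Heckman measure of the multiplicative problem scale invariant. Alekseev, Podkopaeva and Szenes \cite{APS} combined this invariance with a tropical analysis of planar networks. In this way they obtained the hive inequalities and a tropical description of the measure for $\mathrm{GL}(n,\mathbb C)$.

For a real group the spheres in $X$ need not be symplectic, and the exact relation between $\mu$ and $J$ fails.

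\begin{ex}\label{sl2}
Let $G=\SL(2,\R)$, and identify $t\in\R$ with $\mathrm{diag}(t,-t)$. The cone $\Cone$ is given by the triangle inequalities, and $J=1$ on it. By the hyperbolic law of cosines, the density of $\mu$ is
\[
\frac{\delta(a)\delta(b)\delta(c)}{2\pi\sqrt{\sinh(a+b+c)\sinh(a+b-c)\sinh(a-b+c)\sinh(b+c-a)}} .
\]
It is unbounded near $\partial\Cone$. Far from $\partial\Cone$ it is asymptotic to $\frac2\pi e^{a+b+c}$.
\end{ex}

\subsection{Hives}\label{hives}
Let $G=\SL(n,\R)$, so that $d=(n-1)(n-2)/2$. A \emph{tableau} is a real array $h=(h_{ijk})$, indexed by nonnegative integers with $i+j+k=n$, which vanishes at the three corners. Its boundary $\partial h=(a,b,c)\in\fa^3$ is defined by
\[
h_{n-l,l,0}=\sum_{p\le l}a_p,\qquad h_{0,n-l,l}=\sum_{p\le l}b_p,\qquad h_{n-l,0,l}=\sum_{p\le l}c_p .
\]
The indices form a triangular grid. The \emph{slack} of a unit rhombus is the sum of the entries at its obtuse vertices minus the sum of the entries at its acute vertices. A tableau with nonnegative slacks is a \emph{hive}. Equivalently, its piecewise linear extension to the triangle is concave. By \cite{KT}, we may take for $P(x)$ the set of hives with boundary $x$, with Lebesgue measure in the $d$ interior entries.

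Following Speyer \cite{Spe}, we attach a tableau $h(g_1,g_2)$ to a pair of matrices by
\begin{equation}\label{speyer}
\det(t_0Y_0+t_1Y_1+t_2Y_2)=\sum_{i+j+k=n}e^{2h_{ijk}}\,t_0^it_1^jt_2^k ,
\end{equation}
where $Y_0=1$, $Y_1=g_1g_1^T$ and $Y_2=(g_1g_2)(g_1g_2)^T$.

\subsection{Results}
For $x=(a,b,c)$ write $\rho(x)=\rho(a)+\rho(b)+\rho(c)$. The \emph{depth} $D(x)$ of $x\in\Cone$ is its distance to $\partial\Cone$. A \emph{window} is a bounded Borel set $U\subset\fa^3$ of positive measure whose boundary has measure zero.

\begin{theorem}\label{main}
There is a constant $C_G>0$, given in \eqref{bfunction}, such that for every window $U$,
\[
\mu(x+U)\ \sim\ C_G\,J(x)\,e^{\rho(x)}\int_Ue^{\rho(y)}dy\qquad\text{as }D(x)\to\infty .
\]
For integral $x$, one may replace $J(x)$ by $\mult(x)$.
\end{theorem}

The point $x$ need not move along a ray. The three sides, and the gaps between singular values, may grow at unrelated rates. Note also that $J$ is not the density of the additive Horn problem of $G$. For $\SL(n,\R)$, small triangles are governed by sums of real symmetric matrices, while large ones are governed by sums of complex Hermitian matrices.

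The next result holds on the entire cone. Choose $y,z\in X$ with $\kappa(y,z)=c$, and consider the volume of the intersection of two spherical shells:
\[
V_R(a,b,c)=\vol\{p\in X:\ |\kappa(y,p)-a|\le R,\ |\kappa(p,z)-b|\le R\}.
\]
Fix a point $x_*$ in the interior of $\Cone$.

\begin{theorem}\label{twosided}
There is $R_0$ such that for every $R\ge R_0$ and all $x=(a,b,c)\in\Cone$,
\[
V_R(x)\ \asymp\ J(x+x_*)\,e^{\rho(a+b-c)} .
\]
The implied constants depend only on $G$, $R$ and $x_*$.
\end{theorem}

Theorem \ref{main} says that the triangles have the same total mass as a polytope. For $\SL(n,\R)$ we show that they are in fact spread evenly over that polytope.

\begin{theorem}\label{shape}
Let $G=\SL(n,\R)$, let $x$ be an interior point of $\Cone$, and let $U$ be a window. Choose $(g_1,g_2)$ according to normalized Haar measure on $\sigma^{-1}(\tau x+U)$. As $\tau\to\infty$, the law of $\tau^{-1}h(g_1,g_2)$ converges to the uniform distribution on the hive polytope $P(x)$.
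\end{theorem}

Since these statements concern Haar measure, they have arithmetic counterparts.

\begin{theorem}\label{lattice}
Let $\Gamma\subset G$ be an irreducible lattice and $U$ a window. As $D(x)\to\infty$,
\[
\#\{(\gamma_1,\gamma_2)\in\Gamma^2:\ \sigma(\gamma_1,\gamma_2)\in x+U\}\ \sim\
\frac{C_G\,J(x)\,e^{\rho(x)}}{\vol(\Gamma\backslash G)^2}\int_Ue^{\rho(y)}dy .
\]
If $G=\SL(n,\R)$, then Theorem \ref{shape} also holds for a pair chosen uniformly from $\Gamma^2\cap\sigma^{-1}(\tau x+U)$.
\end{theorem}

Besides \cite{Kly,APS}, the closest earlier results are the following. In a Bruhat--Tits building of a split group, the number of triangles with given sides is a polynomial in the size of the residue field, and its coefficient in the expected top degree is $\mult(x)$ \cite{Hai,KLM2}. Theorems \ref{main} and \ref{twosided} are archimedean analogs of this. The existence of a density for the convolution of two spheres was studied by Graczyk and Sawyer \cite{GS}. Upper bounds for intersections of shells with special radii are used in higher rank quantum ergodicity \cite{BMMP}. That root multiplicities disappear at large scale is known for the ground state Brownian motion on $X$ \cite{ABJ}; our proof uses the same mechanism, namely the pole of the $\cc$-function at the origin. Multiple mixing was used in \cite{BEG} to find approximate copies of large configurations in lattices.

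Two limitations should be stated. We prove the lower bound in Theorem~\ref{twosided} only for $R\ge R_0$, and we prove equidistribution in the polytope only for $\SL(n,\R)$.

\subsection{The structure of the paper}
Section \ref{volume} uses the Brunn--Minkowski inequality to show that $J$ varies slowly on the scale $D(x)$. In Section \ref{spherical} we express integrals against $\mu$ exactly, as integrals of $J$ against rapidly decreasing kernels. Together these two facts replace the scale invariance of the complex case, and they give Theorems \ref{main} and \ref{twosided}.

Section \ref{tropical} contains the tropical analysis. We exhibit a set of pairs on which the hive can be read off from monomial coordinates, and Theorem~\ref{main} shows that this set carries almost all of the mass. Section \ref{lattices} treats lattices. An estimate for the Harish-Chandra series is proved in the Appendix.

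\section*{Index of notations}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\Cone$, $P(x)$, $J$ & Horn cone, polytope, volume function & Section \ref{horn}\\
$\kappa$, $\sigma$, $\mu$ & Cartan projection, Horn map, its image measure & Section 1.2\\
$D(x)$ & distance from $x$ to $\partial\Cone$ & Section 1.4\\
$\varpi$, $T$, $\widetilde J$ & root product, truncated power, extension of $J$ & Section \ref{volume}\\
$\cc$, $\bb$, $\Psi$ & terms of the Harish-Chandra expansion & Section \ref{prelim}\\
$h$, $h^\T$ & tableau of a pair and its tropical version & \eqref{speyer}, \eqref{trop}\\
\hline
\end{tabular}
\end{center}

\section{The volume function}\label{volume}

For $\xi\in\fa^*$ put $\varpi(\xi)=\prod_{\alpha\in\Sigma_0^+}\xi(\alpha^\vee)$, and let $\varpi(\partial)$ be the corresponding product of directional derivatives on $\fa$. Let $T$ be the density of the image of Lebesgue measure on $\R_{\ge0}^N$ under $t\mapsto\sum t_\alpha\alpha^\vee$. It satisfies $0\le T(H)\le C|H|^d$, and $\varpi(\partial)T$ is the Dirac mass at $0$. Hence, for Schwartz functions $v,u_2$ on $\fa$ and $u_1=\varpi(-\partial)v$, we have
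\begin{equation}\label{fundamental}
\iint T(a+b-c)\,u_1(a)u_2(b)\,da\,db=(v*u_2)(c).
\end{equation}
Define a function on all of $\fa^3$ by
\begin{equation}\label{steinberg}
\widetilde J(a,b,c)=\sum_{w,w'\in W}\sgn(ww')\,T(wa+w'b-c).
\end{equation}
The scaling limit of Steinberg's multiplicity formula says that $\widetilde J=J$ almost everywhere on $\fa_+^3$, where $J=0$ outside $\Cone$ (see \cite{Heck,CMZ}).

\begin{lemma}\label{anti}
Up to a null set, $\widetilde J$ is $W$-anti-invariant in each variable.
\end{lemma}

\begin{proof}
This is clear for $a$ and $b$. It therefore suffices to integrate against anti-invariant Schwartz functions $u_1(a)$ and $u_2(b)$ and to examine the resulting function of $c$. The Fourier transform of $u_1$ is divisible by $\varpi$, so $u_1=\varpi(-\partial)v$ with $v$ an invariant Schwartz function. By \eqref{fundamental}, the integral is $|W|^2(v*u_2)(c)$, which is anti-invariant.
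\end{proof}

\begin{lemma}\label{slow}
Let $x$ be an interior point of $\Cone$, and let $D=D(x)$.
\begin{enumerate}
\item For every $z\in\Cone$, we have $J(z)\le(1+|z-x|/D)^dJ(x)$.
\item If $D\ge1$, then for almost every $y\in\fa^3$,
\[
|\widetilde J(x+y)-J(x)|\le \frac{C}{D}\,(1+|y|)^{d+1}J(x),
\]
where $C$ depends only on $d$.
\item If $x$ is integral and $D\geq 1$, then $\mult(x)=J(x)(1+O(1/D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $d\ge1$. By the Brunn--Minkowski inequality, $f=J^{1/d}$ is concave on $\Cone$. It is not identically zero, so it is positive in the interior. Let $s=|z-x|>0$. The point $z'=x-D(z-x)/s$ lies in $\Cone$, and $x=(Dz+sz')/(D+s)$. Thus $f(x)\ge Df(z)/(D+s)$, which is (1). Similarly, $f(x+y)\ge(1-|y|/D)f(x)$ for $|y|<D$. For such $y$ we obtain
\[
(1-|y|/D)^d\le J(x+y)/J(x)\le(1+|y|/D)^d .
\]
If $d=0$, these inequalities and (1) hold because $J=1$ on $\Cone$. This proves (2) for $|y|<D$.

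Now let $|y|\ge D$, and let $z\in\fa_+^3$ be the $W^3$-conjugate of $x+y$. Then $|z-x|\le|y|$. Lemma \ref{anti} and (1) give $|\widetilde J(x+y)|=J(z)\le(1+|y|)^dJ(x)$. Since $1\le|y|/D$, part (2) follows.

For (3), put $t=D/|x_*|$. Then $x-tx_*\in\Cone$, and so
\[
P(x)\supset P(x-tx_*)+tP(x_*).
\]
Hence $P(x)$ contains a $d$-dimensional ball whose radius is a fixed multiple of $D$. For a convex body containing such a ball, the ratio of the number of lattice points to the volume is $1+O(1/D)$.
\end{proof}

\section{Spherical functions and the measure of triangles}\label{spherical}

\subsection{Preliminaries}\label{prelim}
We recall three facts from \cite[Ch.~IV]{Hel} and \cite{GV}. The Euclidean Fourier transform is $\widehat u(\xi)=\int u(H)e^{-i\xi(H)}dH$, and $d\xi$ denotes the dual measure, including the factor $(2\pi)^{-r}$. Let $\varphi_\xi$, $\xi\in\fa^*$, be the spherical functions of $G$.

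\emph{The spherical transform.} For a $K$-bi-invariant $f\in C_c^\infty(G)$, the function $\mathcal Ff(\xi)=\int f\varphi_{-\xi}\,dg$ is a $W$-invariant Schwartz function. The transform $\mathcal F$ takes convolutions to products. With the normalization \eqref{haar}, the Plancherel formula is
\begin{equation}\label{plancherel}
\int_Gff'\,dg=\frac1{|W|}\int_{\fa^*}\frac{\mathcal Ff(\xi)\,\mathcal Ff'(-\xi)}{\cc(\xi)\cc(-\xi)}\,d\xi .
\end{equation}
Here $\cc$ is Harish-Chandra's function, and the denominator is $W$-invariant.

\emph{The $\cc$-function.} Put
\begin{equation}\label{bfunction}
\bb(\xi)=\varpi(i\xi)\,\cc(\xi),\qquad C_G=\bb(0).
\end{equation}
By the Gindikin--Karpelevich formula, $\bb$ and $1/\bb$ are holomorphic and of polynomial growth in a tube around $\fa^*$, and $C_G>0$. In particular, both are multipliers of the Schwartz space.

\emph{The Harish-Chandra expansion.} For regular $\xi$ and for $H$ in the open chamber, the expansion in Gangolli's form is
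\begin{equation}\label{expansion}
\delta(H)^{1/2}\varphi_\xi(e^H)=\sum_{w\in W}\cc(w\xi)\,e^{i(w\xi)(H)}\,\Psi(w\xi,H).
\end{equation}
Let $t(H)$ be the least value of a simple root on $H$. The series $\Psi$ is defined in the Appendix, where we also prove the following standard estimate.

\begin{lemma}\label{series}
There is $\varepsilon_0>0$ with the following property. On the set where $t(H)\ge1$ and $|\mathrm{Im}\,\xi|<\varepsilon_0$, the function $\Psi(\xi,H)$ is holomorphic in $\xi$. Moreover, $\Psi-1$ and each of its derivatives in $H$ is $O(e^{-t(H)})$ there, uniformly in $\xi$.
\end{lemma}

\subsection{Comparison with the volume function}
In this subsection we write $x=(x_1,x_2,x_3)$. Fix $\psi_1,\psi_2,\psi_3\in C_c^\infty(\fa)$. Since $\Cone\subset\fa_+^3$, the numbers $t(x_j)$ are bounded below by a fixed multiple of $D(x)$. So there is $D_0\ge1$ such that $t\ge1$ on $x_j+\mathrm{supp}\,\psi_j$ whenever $D(x)\ge D_0$. For such $x$, define smooth $K$-bi-invariant functions $f_j$ by
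\begin{equation}\label{testfunctions}
f_j(e^H)=\delta(H)^{-1/2}\,\psi_j(H-x_j),\qquad H\in\fa_+ .
\end{equation}
For bi-invariant functions we use the notation
\[
I(f_1,f_2,f_3)=\iint f_1(g_1)f_2(g_2)f_3(g_1g_2)\,dg_1\,dg_2=\int_G(f_1*f_2)f_3\,dg .
\]
This is the integral of $f_1\otimes f_2\otimes f_3$ against $\mu$.

\begin{proposition}\label{comparison}
For $D(x)\ge D_0$, we have
\[
I(f_1,f_2,f_3)=J(x)\Big(C_G\prod_{j=1}^3\int\psi_j+O(1/D(x))\Big).
\]
Moreover, for each fixed $K$-bi-invariant $\chi\in C_c^\infty(G)$,
\[
I(f_1*\chi,f_2*\chi,f_3*\chi)=O(J(x)).
\]
\end{proposition}

\begin{proof}
By \eqref{haar} and \eqref{expansion},
\begin{equation}\label{transform}
\mathcal Ff_j(\xi)=\sum_{w\in W}\cc(-w\xi)\,e^{-i(w\xi)(x_j)}\,\theta_j(w\xi),
\end{equation}
where
\[
\theta_j(\xi)=\int\psi_j(y)\,e^{-i\xi(y)}\,\Psi(-\xi,x_j+y)\,dy .
\]
Apply Lemma \ref{series}, using integration by parts in $y$ and Cauchy's estimates in $\xi$. We find that every Schwartz seminorm of $\theta_j-\widehat\psi_j$ is $O(e^{-\varepsilon D(x)})$, for some $\varepsilon>0$.

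Define functions $k_j$ on $\fa$ by
\[
\widehat k_1(\xi)=\bb(-\xi)\theta_1(\xi),\qquad
\widehat k_2(\xi)=\bb(-\xi)\theta_2(\xi),\qquad
\widehat k_3(\xi)=\theta_3(\xi)/\bb(\xi).
\]
They depend on $x$, but they stay in a bounded subset of the Schwartz space. Evaluating at $\xi=0$ gives
\begin{equation}\label{mass}
\prod_j\int k_j=C_G\prod_j\int\psi_j+O(e^{-\varepsilon D(x)}).
\end{equation}

For $j=1,2$, put
\[
u_j(H)=\sum_{w\in W}\sgn(w)\,k_j(wH-x_j).
\]
Since $\varpi(-i\xi)\cc(-w\xi)=\sgn(w)\bb(-w\xi)$, formula \eqref{transform} becomes
\[
\widehat u_j(\xi)=\varpi(-i\xi)\,\mathcal Ff_j(\xi).
\]
In particular, $u_1=\varpi(-\partial)v$, where $v$ is the Schwartz function with $\widehat v=\mathcal Ff_1$.

Now apply \eqref{plancherel} to $f_1*f_2$ and $f_3$, and expand $\mathcal Ff_3(-\xi)$ by \eqref{transform}. The remaining factors are $W$-invariant, so the $|W|$ terms contribute equally. Thus
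\begin{align*}
I(f_1,f_2,f_3)&=\int\mathcal Ff_1(\xi)\,\mathcal Ff_2(\xi)\,e^{i\xi(x_3)}\,\frac{\theta_3(-\xi)}{\cc(-\xi)}\,d\xi\\
&=\int\widehat v(\xi)\,\widehat u_2(\xi)\,e^{i\xi(x_3)}\,\widehat k_3(-\xi)\,d\xi\\
&=\int(v*u_2)(c)\,k_3(c-x_3)\,dc .
\end{align*}
By \eqref{fundamental} and \eqref{steinberg}, this is the exact formula
\begin{equation}\label{exact}
I(f_1,f_2,f_3)=\int_{\fa^3}\widetilde J(x+y)\,k_1(y_1)k_2(y_2)k_3(y_3)\,dy .
\end{equation}
The $k_j$ decrease rapidly, uniformly in $x$. By Lemma \ref{slow}(2), replacing $\widetilde J(x+y)$ by $J(x)$ therefore produces an error $O(J(x)/D(x))$. Together with \eqref{mass}, this proves the first assertion.

Replacing $f_j$ by $f_j*\chi$ replaces $\theta_j$ by $\theta_j\cdot\mathcal F\chi$ in \eqref{transform}, because $\mathcal F\chi$ is $W$-invariant. The new functions $k_j$ are again bounded in the Schwartz space. So \eqref{exact} and Lemma \ref{slow}(2) give the second assertion.
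\end{proof}

\begin{rem}
If $G$ is complex, then $\bb$ is constant and $\Psi=1$. Each $k_j$ is then a multiple of $\psi_j$, and \eqref{exact} reduces to Klyachko's exact relation between $\mu$ and $J$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $\mu$ by $(\delta\otimes\delta\otimes\delta)^{1/2}$ and by the number $J(x)$, and translate the result by $-x$. By Proposition \ref{comparison}, as $D(x)\to\infty$ these positive measures converge to $C_G\,dy$ on all test functions $\psi_1\otimes\psi_2\otimes\psi_3$. Hence they converge vaguely, and we may test them against the function $e^{\rho(y)}\mathbf 1_U(y)$. On $x+U$ we have $\delta^{1/2}=e^{\rho}(1+o(1))$ in each variable, and the asymptotic formula follows. The last assertion of the theorem is Lemma \ref{slow}(3).
\end{proof}

\subsection{Bounds on the whole cone}
Let $B_R(x)\subset\fa^3$ be the product of the three balls of radius $R$ centered at the components of $x$.

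\begin{proof}[Proof of Theorem \ref{twosided}]
We first show that, for all sufficiently large $R$,
\begin{equation}\label{ball}
\mu(B_R(x))\asymp J(x+x_*)\,e^{\rho(x)},\qquad x\in\Cone .
\end{equation}
Fix a nonnegative $\psi\in C_c^\infty(\fa)$ with $\psi\ge1$ on the unit ball. The point $x'=x+sx_*$ has depth at least $sD(x_*)$. We can therefore choose $s\geq 1$, independently of $x$, with two properties. First, Proposition \ref{comparison} applies at $x'$ with $\psi_j=\psi$. Second, Theorem \ref{main} gives $\mu(B_1(x'))\asymp J(x')e^{\rho(x')}$.

By Lemma \ref{slow}(1), applied in both directions, $J(x')\asymp J(x+x_*)$. This proves the lower bound in \eqref{ball} for $R\ge s|x_*|+1$.

For the upper bound, let $f_j$ be the functions \eqref{testfunctions} attached to $x'$. Choose a nonnegative bi-invariant $\chi\in C_c^\infty(G)$ with $\chi\ge1$ wherever $|\kappa|\le R+s|x_*|+1$. Suppose that $g=ke^Hk'$ with $H\in\fa_+$ and $|H-x_j|\le R$. The point $ke^{x_j'}o$ lies within distance $R+s|x_*|$ of $go$. On the unit ball around this point, $f_j$ is at least a constant times $e^{-\rho(x_j)}$, because $\delta^{1/2}\le e^\rho$. Hence $(f_j*\chi)(g)$ is also at least a constant times $e^{-\rho(x_j)}$. It follows that
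\[
\mu(B_R(x))\le C\,e^{\rho(x)}\,I(f_1*\chi,f_2*\chi,f_3*\chi)\le C'\,e^{\rho(x)}J(x').
\]
This proves \eqref{ball}.

It remains to fix the third side. By \eqref{haar},
\[
\mu(B_R(x))=\int_{c'\in\fa_+,\ |c'-c|\le R}V_R(a,b,c')\,\delta(c')\,dc' ,
\]
and the integral of $\delta$ over this domain is comparable to $e^{2\rho(c)}$. Moving the vertex $z$ from $e^{c'}o$ to $e^co$ shows that $V_R(a,b,c')\le V_{R+|c-c'|}(a,b,c)$. The same holds with $c$ and $c'$ exchanged. Therefore
\[
C^{-1}\mu(B_{R/2}(x))\le e^{2\rho(c)}\,V_R(x)\le C\,\mu(B_{2R}(x)),
\]
and the theorem follows from \eqref{ball}.
\end{proof}

\begin{corollary}
For fixed $x=(a,b,c)\in\Cone$ and $R\ge R_0$, we have
\[
V_R(\tau x)\asymp\tau^{\dim P(x)}\,e^{\tau\rho(a+b-c)},\qquad\tau\ge1 .
\]
\end{corollary}

\begin{proof}
The polytope $P(\tau x+x_*)$ contains $\tau P(x)+P(x_*)$. It also lies within bounded distance of $\tau P(x)$, since the nonempty fibers of a polyhedral cone depend on the base point in a Lipschitz way. Its volume is therefore comparable to $\tau^{\dim P(x)}$.
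\end{proof}

\section{The tropical analysis for real matrices}\label{tropical}

Throughout this section $G=\SL(n,\R)$, so that $\rho(a)=\sum_{l<n}(a_1+\dots+a_l)$. Implied constants depend only on $n$.

\subsection{Monomial coordinates}
Consider a pair $(g_1,g_2)$ such that $c=\kappa(g_1g_2)$ is regular. After an orthogonal change of basis, the matrices in \eqref{speyer} take the form
\[
Y_0=1,\qquad Y_1=LL^T,\qquad Y_2=\mathrm{diag}(e^{2c_1},\dots,e^{2c_n}),
\]
where $L$ is lower triangular with positive diagonal. The change of basis is unique up to signs.

Let $\Delta_{jk}$ be the minor of $L$ with rows $k+1,\dots,k+j$ and columns $1,\dots,j$, and put $\Delta_{0k}=1$. If $L$ is written in terms of a planar network as in \cite{APS}, these minors are monomials in the edge weights. For almost every pair they are all nonzero, and we define the \emph{tropical tableau}
\begin{equation}\label{trop}
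h^\T_{ijk}=\log|\Delta_{jk}|+c_1+\dots+c_k .
\end{equation}

\begin{proposition}\label{jacobian}
The image of $dg_1\,dg_2$ under $h^\T$ is the measure
\[
C_G\,\delta(c)\,e^{\rho(a+b-c)}\,dh,\qquad (a,b,c)=\partial h,
\]
on the set of tableaux with $c\in\fa_+$.
\end{proposition}

\begin{proof}
Let $\bar N$ be the lower unitriangular group, and let $H_{\mathrm{Iw}}:G\to\fa$ be the Iwasawa projection. Normalize $d\bar n=\eta\prod_{p>q}d\bar n_{pq}$ by $\int e^{-2\rho(H_{\mathrm{Iw}}(\bar n))}d\bar n=1$. With this normalization, the measure \eqref{haar} equals $dH\,d\bar n\,dk$ in the coordinates $g=e^H\bar nk$ (see \cite[\S2.4]{GV}). The Gindikin--Karpelevich formula reads
\[
\cc(\xi)=\int_{\bar N}e^{-(i\xi+\rho)(H_{\mathrm{Iw}}(\bar n))}d\bar n=\eta\prod_{\alpha\in\Sigma^+}\mathrm B\big(\tfrac12,\tfrac12\,i\xi(\alpha^\vee)\big),
\]
where $\mathrm B$ is the beta function. Since $z\,\mathrm B(\frac12,\frac z2)\to2$ as $z\to0$, we get $C_G=2^N\eta$.

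Take $g_1$ and $g_1g_2$ as independent variables. By \eqref{haar} and the above, the pair $(c,L)$ is distributed according to
\[
\delta(c)\,dc\cdot\eta\prod_{p}L_{pp}^{-(p-1)}\;dH\prod_{p>q}dL_{pq},\qquad e^H=\mathrm{diag}(L).
\]
Since $\det L=1$, we have $\prod_pL_{pp}^{-(p-1)}=\prod_{j<n}\Delta_{j0}=e^{\rho(a)}$. Moreover, $dH=\prod_{0<j<n}d\log\Delta_{j0}$.

For $j,k\ge1$, the minor $\Delta_{jk}$ is an affine function of its lower right entry $L_{j+k,j}$, with slope $\Delta_{j-1,k}$. The entries below the diagonal can therefore be recovered one after another from arbitrary nonzero values of these $N$ minors. The change of variables is triangular, and
\[
\prod_{p>q}dL_{pq}=\prod_{j,k\ge1}\Big|\frac{\Delta_{jk}}{\Delta_{j-1,k}}\Big|\,d\log|\Delta_{jk}| .
\]
The product of the ratios telescopes to $\prod_{0<k<n}|\Delta_{n-k,k}|=e^{\rho(b)-\rho(c)}$. The passage from $c$ and the $\log|\Delta_{jk}|$ to $h^\T$ has Jacobian $1$. Summing over the $2^N$ choices of signs gives the constant $2^N\eta=C_G$.
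\end{proof}

Since $\cc=1$ at $i\xi=\rho$, the proof also gives
\[
C_{\SL(n,\R)}=\prod_{1\le p<q\le n}\frac2{\mathrm B(\frac12,\frac{q-p}2)} .
\]
For $n=2$ this is $2/\pi$, in agreement with Example \ref{sl2}.

\subsection{The tropical estimate}
We now show that $h^\T$ approximates $h$ when all its slacks are large. The determinants used in the proof are the coordinates of Fock and Goncharov on triples of flags \cite{FG}. Their relation to hives over non-archimedean fields appears in \cite{Kam,GoSh}.

\begin{proposition}\label{estimate}
There is $s_0$ with the following property. If all slacks of $h^\T$ are at least $s\ge s_0$, then
\[
h(g_1,g_2)=h^\T+O(e^{-s}),\qquad \sigma(g_1,g_2)=\partial h^\T+O(e^{-s}).
\]
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Put $u_l=e_{n+1-l}$ and $w_l=e^{c_l}e_l$, and let $v_l$ be the $l$-th column of $L$. Then
\[
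Y_0=\sum u_lu_l^T,\qquad Y_1=\sum v_lv_l^T,\qquad Y_2=\sum w_lw_l^T .
\]
By the Cauchy--Binet formula, $e^{2h_{ijk}}$ is the sum of the squares of all determinants formed from $i$ of the $u$'s, $j$ of the $v$'s and $k$ of the $w$'s. One of these determinants is
\[
A_{ijk}=\det(u_1,\dots,u_i,v_1,\dots,v_j,w_1,\dots,w_k)=\pm\,e^{h^\T_{ijk}} .
\]
We will show that it dominates the others.

\smallskip
\emph{Step 1: linear relations.}
Let $i+j+k=n+1$ with $i,j,k\le n$. Up to scale, there is a unique linear relation $R_{ijk}$ among $u_1,\dots,u_i$, $v_1,\dots,v_j$, $w_1,\dots,w_k$. By Cramer's rule, the coefficients of the last vectors $u_i,v_j,w_k$, when these are present, are proportional to
\begin{equation}\label{cramer}
\pm A_{i-1,j,k},\qquad\pm A_{i,j-1,k},\qquad\pm A_{i,j,k-1}.
\end{equation}
We claim that, within each of the three families, every other coefficient is $O(e^{-s})$ times the coefficient of the last vector.

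Consider the $v$'s. For $j\geq 1$, normalize $R_{ijk}$ so that $v_j$ has coefficient $1$. We use induction on $j$; there is nothing to prove for $j=1$. Let $j\ge2$ and $i+j+k=n$. The difference $R_{i,j,k+1}-R_{i+1,j,k}$ does not involve $v_j$, so
\begin{equation}\label{threeterm}
R_{i,j,k+1}-R_{i+1,j,k}=\lambda\,R_{i+1,j-1,k+1}
\end{equation}
for some $\lambda\in\R$. Comparing the coefficients of $w_{k+1}$ by means of \eqref{cramer}, we find
\[
|\lambda|=\left|\frac{A_{i,j,k}\,A_{i+1,j-2,k+1}}{A_{i,j-1,k+1}\,A_{i+1,j-1,k}}\right| .
\]
The right hand side is the exponential of minus a slack, so $|\lambda|\le e^{-s}$. By the induction hypothesis, the coefficients of the $v$'s on the right of \eqref{threeterm} are $O(e^{-s})$. Hence, for fixed $j$, the coefficients of the $v$'s in all the relations $R_{ijk}$ agree up to $O(e^{-s})$.

It now suffices to check the claim for one of these relations. Since $L$ is lower triangular, $v_j$ lies in the span of $u_1,\dots,u_{n+1-j}$. So $R_{n+1-j,j,0}$ involves no $v$ other than $v_j$, and the claim holds for the $v$'s. The same argument applies to the $u$'s and the $w$'s. For these we start from $R_{n+1-k,0,k}$, which involves only $u_{n+1-k}$ and $w_k$.

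\smallskip
\emph{Step 2: rescaling.}
Fix a grid point $p_0=(i,j,k)$. All slacks of the function $q(p)=-\frac12|p-p_0|^2$ equal $1$, where $|\cdot|$ is the Euclidean norm on $\Z^3$. So $h^\T-sq$ has a concave piecewise linear extension. Let $\ell$ be a supporting affine function at $p_0$, and put $\bar h=h^\T-\ell$. Then $\bar h$ is concave, and
\[
\bar h(p)\le\bar h(p_0)-s\qquad\text{for all grid points }p\ne p_0 .
\]
On the plane of the grid, $\ell$ is the restriction of a linear function. Hence we can multiply the $u$'s, the $v$'s and the $w$'s by three positive constants so that $|A_p|=e^{\bar h(p)}$ for all $p$. This preserves the claim of Step 1. It also preserves the ratios of determinants of a given type $(i,j,k)$.

Let $M(l)$ be the maximum of $\bar h$ on the row of the grid where the second index equals $l$. Each row is a union of edges of the grid, so $M$ is a concave sequence. Since $M(j+1)\le M(j)-s$, we obtain
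\begin{equation}\label{rows}
M(l)\le M(l-1)-s\qquad\text{for all }l>j .
\end{equation}

\smallskip
\emph{Step 3: the dominant determinant.}
Call the $n$ vectors which form $A_{p_0}$ \emph{basic}. Let $l>j$, and let $(i',l-1,k')$ be a point where $M(l-1)$ is attained. Consider the relation $R_{i'lk'}$. By \eqref{cramer} and \eqref{rows}, the coefficients of $u_{i'}$ and $w_{k'}$ in it are at most $e^{-s}$ times the coefficient of $v_l$ in absolute value. Together with Step 1, this shows that $v_l$ is a linear combination of the other vectors with coefficients $O(e^{-s})$. By symmetry, the same holds for every non-basic vector.

Give $\R^n$ the supremum norm of the coordinates with respect to the basic vectors, and let $\nu$ be the largest norm of a non-basic vector. We have shown that $\nu\le Ce^{-s}\max(1,\nu)$. If $s_0$ is large enough, this implies $\nu\le Ce^{-s}$. Every determinant which involves a non-basic vector is therefore $O(e^{-s})|A_{p_0}|$. This proves that $h=h^\T+O(e^{-s})$.

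\smallskip
\emph{Step 4: the sides.}
Let $a=\kappa(g_1)$, and let $a'$ be the first component of $\partial h^\T$. The number $e^{2h_{n-l,l,0}}$ is the $l$-th elementary symmetric function of $e^{2a_1},\dots,e^{2a_n}$. Hence, for $0<l<n$,
\begin{equation}\label{elementary}
h_{n-l,l,0}=a_1+\dots+a_l+O(e^{-2(a_l-a_{l+1})}).
\end{equation}
In particular, $a=a'+O(1)$. Each gap $a'_l-a'_{l+1}$ is a sum of two slacks, so $a_l-a_{l+1}\ge2s-O(1)$. Using \eqref{elementary} again, we get $a=a'+O(e^{-s})$. The other two sides are treated in the same way.
\end{proof}

\subsection{Equidistribution of hives}
\begin{proof}[Proof of Theorem \ref{shape}]
Let $O$ be an open set of tableaux. By the portmanteau theorem, it suffices to prove that
\begin{equation}\label{portmanteau}
\liminf_{\tau\to\infty}\ \mathrm{Prob}\big(\tau^{-1}h(g_1,g_2)\in O\big)\ \ge\ \frac{\vol(O\cap P(x))}{J(x)} .
\end{equation}
Since $x$ is interior to $\Cone$, it is the boundary of an interior point of the cone of hives. The hives with all slacks positive therefore form a subset of full measure in $P(x)$. Let $O'\subset O\cap P(x)$ be a compact set of such hives, and let $U'$ be a compact subset of the interior of $U$.

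Let $E_\tau$ be the set of pairs such that the interior entries of $h^\T$ are those of an element of $\tau O'$, and $\partial h^\T\in\tau x+U'$. By Proposition \ref{jacobian}, the measure of $E_\tau$ is
\[
(1+o(1))\,C_G\,\tau^d\vol(O')\,e^{\tau\rho(x)}\int_{U'}e^{\rho(y)}dy .
\]
On $E_\tau$, all slacks of $h^\T$ are at least a fixed multiple of $\tau$ once $\tau$ is large. Proposition \ref{estimate} then shows that, for large $\tau$, every pair in $E_\tau$ satisfies $\sigma\in\tau x+U$ and $h\in\tau O$.

By Theorem \ref{main}, the measure of $\sigma^{-1}(\tau x+U)$ is
\[
(1+o(1))\,C_G\,\tau^dJ(x)\,e^{\tau\rho(x)}\int_Ue^{\rho(y)}dy ,
\]
with the same constant $C_G$. Dividing, and then enlarging $O'$ and $U'$, we obtain \eqref{portmanteau}.
\end{proof}

\section{The Horn problem in lattices}\label{lattices}

We follow the counting method of Eskin and McMullen \cite{EM}, with mixing of order three in place of ordinary mixing. By the Howe--Moore theorem, the action of $G$ on $\Gamma\backslash G$ is mixing. By a theorem of Mozes \cite{Moz}, it is then mixing of all orders. So for every bounded function $F$ on $\Gamma\backslash G$ with integral $1$,
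\begin{equation}\label{mixing}
\int_{\Gamma\backslash G}F(z)F(zg_1)F(zg_1g_2)\,dz\ \longrightarrow\ \vol(\Gamma\backslash G)^{-2}
\end{equation}
as $g_1$, $g_2$ and $g_1g_2$ all tend to infinity.

\begin{proof}[Proof of Theorem \ref{lattice}]
Fix $\varepsilon>0$. Let $\beta\ge0$ be a continuous function on $G$ with integral $1$, supported where $|\kappa|\le\varepsilon$. Put $F(\Gamma g)=\sum_{\gamma\in\Gamma}\beta(\gamma g)$. For a Borel set $E\subset G^2$, let $S(E)$ be the integral over $(g_1,g_2)\in E$ of the left hand side of \eqref{mixing}. Unfolding the three sums over $\Gamma$ gives
\begin{equation}\label{unfold}
S(E)=\sum_{\gamma_1,\gamma_2\in\Gamma}\int_{G^3}\mathbf 1_E\big(u_0^{-1}\gamma_1u_1,\ u_1^{-1}\gamma_2u_2\big)\prod_{l=0}^2\beta(u_l)\,du_l .
\end{equation}
Up to congruence, the triangle of the pair inside the integral is obtained from the triangle of $(\gamma_1,\gamma_2)$ by moving each vertex a distance at most $\varepsilon$. This changes $\sigma$ by less than $4\varepsilon$.

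Let $U^+$ be the $4\varepsilon$-neighborhood of $U$, and let $U^-$ be the set of points whose $4\varepsilon$-neighborhood lies in $U$. These are windows for small $\varepsilon$. By \eqref{unfold},
\[
S\big(\sigma^{-1}(x+U^-)\big)\ \le\ \#\big(\Gamma^2\cap\sigma^{-1}(x+U)\big)\ \le\ S\big(\sigma^{-1}(x+U^+)\big).
\]
As $D(x)\to\infty$, all three sides tend to infinity. By \eqref{mixing}, the outer terms are therefore asymptotic to $\vol(\Gamma\backslash G)^{-2}\mu(x+U^\pm)$. Apply Theorem \ref{main} and let $\varepsilon\to0$. Since $\partial U$ has measure zero, this proves the counting formula.

Now let $G=\SL(n,\R)$. The tableau \eqref{speyer} depends only on the congruence class of the triangle. Moving a vertex a distance at most $\varepsilon$ replaces $Y_l$ by a matrix between $e^{-C\varepsilon}Y_l$ and $e^{C\varepsilon}Y_l$. The coefficients in \eqref{speyer} are mixed discriminants, which are monotone in each positive definite argument. Hence the move changes $h$ by $O(\varepsilon)$.

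Let $O$ be an open set of tableaux, and let $O^-$ be an open set with compact closure in $O$. For large $\tau$, formula \eqref{unfold} gives
\[
\#\{(\gamma_1,\gamma_2)\in\Gamma^2:\ \sigma\in\tau x+U,\ h\in\tau O\}\ \ge\ S\big(\{\sigma\in\tau x+U^-,\ h\in\tau O^-\}\big).
\]
Estimate the right hand side using \eqref{mixing}, \eqref{portmanteau} and Theorem \ref{main}, and divide by the total count. Letting $\varepsilon\to0$ and enlarging $O^-$, we obtain \eqref{portmanteau} for a uniformly chosen pair in $\Gamma^2\cap\sigma^{-1}(\tau x+U)$. This completes the proof.
\end{proof}

\section*{Appendix: proof of Lemma \ref{series}}

We follow Gangolli's argument (see \cite[Ch.~4]{GV}). Conjugation by $\delta^{1/2}$ turns the radial part of the Laplacian of $X$ into $\Delta_{\fa}-|\rho|^2-\mathcal V$, where
\[
\mathcal V(H)=\sum_{\alpha\in\Sigma^+}\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)\,|\alpha|^2}{4\sinh^2\alpha(H)}=\sum_{p\ne0}v_p\,e^{-p(H)} .
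\]
Here and below, $p$ and $q$ run over the nonnegative integer combinations of simple roots. We write $\hgt q$ for the sum of the coefficients of $q$. The series in \eqref{expansion} is
\[
\Psi(\xi,H)=\sum_q\Psi_q(\xi)\,e^{-q(H)},
\]
where $\Psi_0=1$ and
\[
\big(|q|^2-2i\langle q,\xi\rangle\big)\,\Psi_q(\xi)=\sum_{p\ne0}v_p\,\Psi_{q-p}(\xi).
\]

Let $\varepsilon_0=\frac14\min_{q\ne0}|q|$. For $|\mathrm{Im}\,\xi|<\varepsilon_0$, the factor on the left has modulus at least $|q|^2/2$. So each $\Psi_q$ is holomorphic and bounded in this tube.

The coefficients $v_p$ grow at most linearly, so $B=\sum_p|v_p|e^{-\hgt(p)/2}$ is finite. Choose $M$ such that
\[
|\Psi_q|\le Me^{\hgt(q)/2}
\]
in the tube for the finitely many $q$ with $|q|^2\le2B$. By the recursion and induction on the height, the same bound holds for all $q$.

If $t(H)\ge1$ and $q\ne0$, then $q(H)\ge t(H)\hgt q\ge t(H)-1+\hgt q$. So for every $l\ge0$,
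\[
\sum_{q\ne0}|q|^l\,|\Psi_q(\xi)|\,e^{-q(H)}\le Me^{1-t(H)}\sum_{q\neq 0}|q|^le^{-\hgt(q)/2}=O(e^{-t(H)}).
\]
This proves the lemma. \qed

\end{document}
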